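\documentclass{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cb}{\mathcal{C}}

\begin{document}

\title{A Quantum Khasminskii Theorem for\\ Non-Gaussian Thermal Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite quantum system is coupled weakly, through bounded observables, to ergodic reservoirs in KMS or ground states. The reservoirs may be interacting, and no Wick rule is assumed. If the commutators of the coupling observables decay like $|t|^{-\alpha}$ with $\alpha>2$, the rescaled evolution is shown to converge, in all joint moments, to the solution of a Hudson--Parthasarathy equation. When the coupling has no zero-frequency part, integrable commutators and two-point functions suffice. No mixing condition on higher correlations is imposed. For a single reservoir at positive temperature with analytic couplings, the decay hypotheses involve only the two- and four-point functions. The exponent is sharp: for $\alpha=2$ there is an ergodic thermal reservoir, with a rapidly decreasing two-point function, for which the Markov limit fails.
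\end{abstract}

\section{Introduction}

Khasminskii's theorem [1] states that an ODE driven by a weak, centred, mixing noise of strength $\lambda$ becomes a diffusion on the time scale $\lambda^{-2}$. It is a universality theorem. The noise need not be Gaussian, and only its covariance survives in the limit. This is why white noise can model an environment whose details are unknown.

The quantum theory begins with Davies [2], who obtained a Markov semigroup for the reduced dynamics, and D\"umcke [3], who treated multi-time correlations. Accardi, Frigerio and Lu [4] showed that the unitary evolution itself converges to the solution of a quantum SDE of Hudson and Parthasarathy [5]. Gough [6] interpreted such limits as quantum Khasminskii theorems and carried them over to the Heisenberg equations. Further convergence theorems appear in [7,8], and error bounds in [9,10,11]. The reservoirs in these works are free fields in Gaussian states.

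Beyond free fields, the closest results are those of Facchi, Ligab\`o and Yuasa [12] and of Reese [13]. These do not need a thermal state. Like the abstract criterion in [2], however, they assume bounds on the reservoir correlation functions of every order, so that a perturbation series can be summed. Such bounds are hard to obtain without Wick's theorem. The usual physical derivation appeals to much less: a bath in equilibrium, with a rapidly decaying two-point function.

We show that the physical criterion is insufficient as it stands, and that it becomes sufficient when decay is required of the \emph{commutator}. Let $B_j(t)$ be the freely evolved coupling observables of ergodic reservoirs at inverse temperatures in $(0,\infty]$. The single estimate
\begin{equation}
\|[B_j(t),B_l]\|=O(|t|^{-\alpha}),\qquad \alpha>2, \tag{1.1}
\end{equation}
implies the full quantum stochastic limit, including Heisenberg correlations with the times in any order (Theorem 6.1). The theorem is proved under weaker hypotheses. Away from zero Bohr frequency these are just integrability of the two-point functions and of the commutators. The latter is the $L^1$-asymptotic abelianness of algebraic scattering theory [14]. For analytic couplings to one reservoir, the norm in (1.1) may be replaced by the root mean square in the thermal state. The result applies, for example, to every bounded local observable of every chiral conformal field theory. It yields a Lindblad equation valid for all times (Theorem 6.2) and a central limit theorem for equilibrium states (Theorem 7.2). It fails for $\alpha=2$ (Theorem 7.3).

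Two older ideas enter the proof. The first, used for Bose noise in [6], is to commute the noise through the propagator. This costs $O(\lambda)$ whenever commutators are integrable. The second is the fluctuation--dissipation relation [15,16]. We use it to recover from commutators the correlation of the noise with an \emph{arbitrary} observable, and take that observable to be the propagator itself. The KMS condition then does the work of Gaussian integration by parts, and supplies the decorrelation from the past which is a hypothesis in the classical theorem. The propagator is expanded to second order only.

\section{Classical noise and thermal reservoirs}

For classical noise, ergodicity and decay of the covariance are not enough. The Rudin--Shapiro subshift [17] gives a stationary ergodic sequence of centred, uncorrelated signs $\epsilon_n$ whose sums of length $N$ are surely $O(\sqrt N)$. Put $\xi(t)=\epsilon_{\lfloor t+\theta\rfloor}$, with $\theta$ independent and uniform on $[0,1)$. The covariance is $(1-|t|)_+$. Yet the solution of $\dot u=-i\lambda\xi u$, $u(0)=1$, obeys $|u(t/\lambda^2)-1|\le C\sqrt t$, and so cannot converge to Brownian motion on the circle. All commutators vanish here, so the thermal condition below cannot be omitted.

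\head{DEFINITION 2.1.} A \emph{thermal reservoir} consists of a von Neumann algebra $\M$ with cyclic unit vector $\Omega$, and a self-adjoint operator $L$ with $\ker L=\mathbb C\Omega$, such that $\tau_t(A)=e^{itL}Ae^{-itL}$ preserves $\M$. Write $\omega(A)=\langle\Omega,A\Omega\rangle$. We require one of the following.
\begin{itemize}
\item $0<\beta<\infty$ (KMS state). For $A,Z\in\M$, the function $\omega(Z\tau_t(A))$ has a bounded continuous extension to $0\le\operatorname{Im}t\le\beta$, analytic in the interior, whose value at $t+i\beta$ is $\omega(\tau_t(A)Z)$.
\item $\beta=\infty$ (ground state). One has $L\ge0$.
\end{itemize}

The environment is a finite tensor product of thermal reservoirs, again denoted $(\M,\tau,\omega)$. Their temperatures may differ. Fix finitely many self-adjoint $B_j\in\M$ with $\omega(B_j)=0$. Each $B_j$ belongs to one reservoir, of inverse temperature $\beta_j$. Put $B_j(t)=\tau_t(B_j)$.

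A \emph{system} is a finite-dimensional Hilbert space with operators $G=G^\dag$ and $F_{j\nu}=F_{j,-\nu}^\dag$, where $\nu$ runs over a finite symmetric subset of $\mathbb R$. Its \emph{propagator} solves
\begin{equation}
\partial_tU(t,s)=-i\{\lambda V(t)+\lambda^2G\}U(t,s),\qquad
V(t)=\sum_{j,\nu}e^{i\nu t}F_{j\nu}\otimes B_j(t), \tag{2.1}
\end{equation}
with $U(s,s)=1$. Operator integrals and derivatives are taken strongly. We write $U_t(\lambda)=U(t/\lambda^2,0)$ and $\E=\mathrm{id}\otimes\omega$.

The system is \emph{autonomous} if some self-adjoint $H_S$ satisfies $[H_S,F_{j\nu}]=\nu F_{j\nu}$ and $[H_S,G]=0$. The interaction picture of any generator $H_S+L+\lambda\sum_jF_j\otimes B_j$ is of this form, the $\nu$ being the Bohr frequencies. Khasminskii's scaling is the case $H_S=0$. An index $j$ is \emph{static} if $F_{j0}\neq0$ for one of the systems considered.

We treat two settings together. They differ in the norm used on $\M$.
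\begin{itemize}
\item[(a)] $\|A\|_*=\|A\|$, with no further restriction.
\item[(b)] $\|A\|_*=\omega(A^\dag A)^{1/2}$. Here there is one reservoir, $\beta<\infty$, and the systems are autonomous. Each $B_j(t)$ extends analytically to a strip $|\operatorname{Im}t|<b$ with $b>\beta/2$.
\end{itemize}
Both norms are $\tau$-invariant. Set
\begin{gather*}
c_{jl}(t)=\omega(B_j(t)B_l),\qquad h(t)=\max_{j,l}\|[B_j(t),B_l]\|_*=h(-t),\\
k_j(t)=\max_l\lim_{S\to\infty}\Big\|\int_t^S[B_j(s),B_l]\,ds\Big\|_* .
\end{gather*}
The hypotheses are as follows.
\begin{itemize}
\item[(H1)] Every $c_{jl}$ is integrable.
\item[(H2)] The function $h$ is integrable.
\item[(H3)] For each static $j$: if $\beta_j<\infty$ then $\int_0^\infty k_j<\infty$, and if $\beta_j=\infty$ then $\int h(t)\log(2+|t|)\,dt<\infty$.
\end{itemize}
In setting (b) these concern only two- and four-point functions.

\head{LEMMA 2.2.} If $h(t)=O(|t|^{-\alpha})$ with $\alpha>2$, then (H1)--(H3) hold.

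\begin{proof}
Since $k_j(t)\le\int_t^\infty h$, only (H1) needs proof. We may take $B_j,B_l$ in the same reservoir. Write $c_{jl}(t)=\int e^{-itx}d\mu_{jl}(x)$. The measure has no atom at $0$, since $\ker L=\mathbb C\Omega$. Let $\rho_{jl}(t)=\omega([B_j(t),B_l])$ and $\hat\rho(x)=\int e^{itx}\rho(t)dt$. As $|\rho|\le h$, the function $\hat\rho$ lies in the Sobolev space $H^1(\mathbb R)$. Every element of this space is the Fourier transform of an integrable function.

For $\beta<\infty$ the KMS condition gives $\hat\rho\,dx=2\pi(1-e^{-\beta x})d\mu$. Finiteness of $\mu$ forces $\hat\rho(0)=0$. Write $(1-e^{-\beta x})^{-1}=(\beta x)^{-1}+v(x)$, with $v$ bounded and Lipschitz. Then $v\hat\rho\in H^1$. Also $\hat\rho(x)/x$ is a multiple of the transform of $\int_t^\infty\rho=-\int_{-\infty}^t\rho$, which is integrable.

For $\beta=\infty$ one has $2\pi\,d\mu=1_{x>0}\hat\rho\,dx$. The continuous matrix $(\hat\rho_{jl}(x))$ is positive semidefinite for $x>0$ and negative semidefinite for $x<0$. It therefore vanishes at $0$, and $1_{x>0}\hat\rho\in H^1$.
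\end{proof}

\head{Examples}

i) \emph{Chiral conformal fields.} Take any diffeomorphism covariant local net on the line, with translations as time evolution. The Virasoro and loop group nets are examples. The vacuum gives a reservoir with $\beta=\infty$. For each finite $\beta$ there is a primary KMS state [18], which is ergodic by locality. For bounded local observables $B_j$, the function $h$ has compact support. Lemma 2.2 applies, and no correlation function has to be computed.

ii) \emph{Fermi gases.} Take the ideal Fermi gas in $\mathbb R^d$, $d\ge3$, with $\beta<\infty$. Let the $B_j$ be centred gauge invariant polynomials in fields with Schwartz test functions. Then $h$ and $c_{jl}$ are $O(|t|^{-d/2})$, so (H1) and (H2) hold.

For quadratic $B_j$ and $d=3$, (H3) holds too, although (1.1) need not. The commutator is a sum of terms $\theta(s)a^\dag(e^{-is\Delta}f)a(f')$ and adjoints of such terms, with $\theta=O(s^{-3/2})$ and $\theta'=O(s^{-5/2})$. Hence
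\[
\Big|\int_t^\infty\theta(s)e^{isx}ds\Big|\le Ct^{-1/2}\min\{1,(tx)^{-1}\}.
\]
The spectral density of $f$ for $-\Delta$ is $O(\sqrt x)$, which gives $k_j(t)=O(t^{-5/4})$. For Fermi gases with a weak local interaction, (H1) and (H2) are established in [19].

\section{Quantum stochastic calculus}

We next describe the limit. Put
\[
\kappa_{jl}(\nu)=\int_0^\infty e^{i\nu u}c_{jl}(u)\,du,\qquad
\gamma_{jl}(\nu)=\kappa_{jl}(\nu)+\overline{\kappa_{lj}(\nu)}=\int_{\mathbb R}e^{i\nu u}c_{jl}(u)\,du .
\]
Each matrix $\gamma(\nu)$ is positive semidefinite. Choose vectors $g_{j\nu}$ in a finite-dimensional space $\mathcal K$ with $\langle g_{j\nu},g_{l\mu}\rangle=\delta_{\nu\mu}\gamma_{jl}(\nu)$. On the Bose Fock space over $L^2(\mathbb R^+;\mathcal K)$ define
\[
Q_{j\nu}(t)=A(1_{[0,t]}\otimes g_{j\nu})+A^\dag(1_{[0,t]}\otimes g_{j,-\nu}).
\]
Then $Q_{j\nu}^\dag=Q_{j,-\nu}$, and the Ito table is $dQ_{j\nu}\,dQ_{l\mu}=\delta_{\mu,-\nu}\gamma_{jl}(\nu)dt$. For a given system let $K=\sum_{j,l,\nu}\kappa_{jl}(\nu)F_{j\nu}F_{l,-\nu}$. Since $K+K^\dag=\sum\gamma_{jl}(\nu)F_{j\nu}F_{l,-\nu}$, the QSDE
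\begin{equation}
dU_t=\Big\{-i\sum_{j,\nu}F_{j\nu}\,dQ_{j\nu}-(iG+K)\,dt\Big\}U_t,\qquad U_0=1, \tag{3.1}
\end{equation}
has a unique unitary adapted solution [5]. Denote the vacuum expectation by $\E_0$. Then $\E_0[U_t^\dag XU_t]=e^{t\mathcal L}X$, where
\begin{equation}
\mathcal LX=i[G,X]-K^\dag X-XK+\sum_{j,l,\nu}\gamma_{jl}(\nu)F_{j\nu}XF_{l,-\nu} \tag{3.2}
\end{equation}
is the Davies generator.

To handle all joint moments at once, take $n$ systems, labelled by $p$ and driven by the same noise. Their operators act on the tensor product $\mathfrak h$ of their Hilbert spaces. For each $p$ let $\sharp_p$ stand either for no operation or for the adjoint. Define maps on $\mathcal B(\mathfrak h)$ by
\[
\mathsf F^p_{j\nu}X=-iF^p_{j\nu}X\quad\text{(no adjoint)},\qquad
\mathsf F^p_{j\nu}X=iXF^p_{j\nu}\quad\text{(adjoint)},
\]
and define $\mathsf G^p$ from $G^p$ in the same way. Put
\[
A^{pq}_{jl}(u)=\begin{cases}
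B_jB_l(-u)&\text{if $p<q$, or if $p=q$ carries no adjoint,}\\
B_l(-u)B_j&\text{otherwise.}
\end{cases}
\]
For $P\subset\{1,\dots,n\}$ let
\begin{equation}
\mathcal G_P=\sum_{p\in P}\mathsf G^p+\sum_{p,q\in P}\sum_{j,l,\nu}
\Big(\int_0^\infty e^{i\nu u}\omega(A^{pq}_{jl}(u))\,du\Big)\mathsf F^p_{j\nu}\mathsf F^q_{l,-\nu}. \tag{3.3}
\end{equation}

\head{LEMMA 3.1.} Fix $t_1,\dots,t_n\ge0$. The continuous function
\[
w(t)=\E_0\big[(U^1_{t\wedge t_1})^{\sharp_1}\cdots(U^n_{t\wedge t_n})^{\sharp_n}\big]
\]
satisfies $w(0)=1$ and, away from the $t_p$, $\dot w=\mathcal G_{P(t)}w$ with $P(t)=\{p:t<t_p\}$.

\begin{proof}
The processes and their integrands are bounded, so the quantum Ito product formula may be iterated [5,20]. The coefficients of system $p$ commute with the other factors and can be moved to the appropriate end of the product. Stochastic integrals have zero vacuum expectation. What remains is the drift of each factor $p\in P(t)$ and, for each pair $p<q$ in $P(t)$, the Ito term $\sum\gamma_{jl}(\nu)\mathsf F^p_{j\nu}\mathsf F^q_{l,-\nu}$.

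The integral in (3.3) is $\kappa_{jl}(\nu)$ in the first case of the definition of $A^{pq}_{jl}$, and $\overline{\kappa_{jl}(-\nu)}$ in the second. The terms $p=q$ thus give $X\mapsto-K^pX$ or $X\mapsto-XK^{p\dag}$. The terms $(p,q)$ and $(q,p)$ add up to the Ito term.
\end{proof}

\section{Commutator representation of correlations}

For $g\in L^1\cap L^\infty(\mathbb R)$ and $0<\operatorname{Im}z<\beta$ define
\begin{gather*}
(\Cb_\beta g)(z)=\frac1{2\pi i}\int R_\beta(s-z)g(s)\,ds,\\
R_\beta(w)=\frac{2\pi/\beta}{1-e^{-2\pi w/\beta}},\qquad R_\infty(w)=\frac1w .
\end{gather*}
Near $0$ the kernel differs from the Cauchy kernel by an analytic function. So $\Cb_\beta g$ has boundary values on $\mathbb R$ in $L^2_{\rm loc}$, denoted in the same way. For finite $\beta$ the kernel is exponentially small as $s\to-\infty$. This is what will make the long past of the propagator harmless.

\head{LEMMA 4.1.} Let $Z\in\M$, and let $A$ belong to a reservoir of inverse temperature $\beta$. If $g(t)=\omega([Z,\tau_t(A)])$ is integrable, then
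\begin{equation}
\omega(Z\tau_t(A))-\omega(Z)\omega(A)=(\Cb_\beta g)(t). \tag{4.1}
\end{equation}
The identity also holds for the analytic continuation to $0<\operatorname{Im}t<\beta$.

\begin{proof}
After taking the partial expectation of $Z$ over the other reservoirs, we may assume there is only one. Let $\Phi(t)=\omega(Z\tau_t(A))$.

Suppose $\beta<\infty$, so that $g(s)=\Phi(s)-\Phi(s+i\beta)$. The kernel has period $i\beta$ and residue $1$ at $0$. It tends to $2\pi/\beta$ on the far right and to $0$ on the far left. Integrating $R_\beta(\zeta-z)\Phi(\zeta)$ around a long rectangle of height $\beta$ gives
\[
\Phi(z)=(\Cb_\beta g)(z)+\lim_{S\to\infty}m(S),\qquad
m(S)=\frac1\beta\int_0^\beta\Phi(S+iy)\,dy .
\]
In particular the limit exists. By Cauchy's theorem, $\int_0^S(m-\Phi)$ is bounded in $S$. The limit is therefore the time average of $\Phi$, which is $\omega(Z)\omega(A)$ by the mean ergodic theorem.

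Suppose $\beta=\infty$. After subtraction of $\omega(Z)\omega(A)$, the function $\Phi(t)$ contains only frequencies $e^{itx}$ with $x>0$, while $\omega(\tau_t(A)Z)$ contains only those with $x<0$. The left side of (4.1) is thus the positive frequency part of $g$. At a point $z$ of the upper half plane this equals
\[
\frac1{2\pi}\int_0^\infty dx\int ds\,e^{i(z-s)x}g(s)=(\Cb_\infty g)(z).
\]
\end{proof}

We use the notation
\[
\mathcal N_{t_0}(g)=\Big(\int\frac{|g(t_0+s)|^2}{1+s^2}\,ds\Big)^{1/2},\qquad
\|g\|_{\rm ul}=\sup_a\|g\|_{L^2[a,a+1]} .
\]

\head{LEMMA 4.2.} Let $g\in L^1\cap L^\infty$ and $I=[t_0,t_0+\ell]$. There is a number $f_0$ such that
\begin{equation}
\|\Cb_\beta g-f_0\|_{L^2(I)}\le C\mathcal N_{t_0}(g), \tag{4.2}
\end{equation}
\begin{equation}
|f_0|\le\begin{cases}
\beta^{-1}\big|\int_{t_0}^\infty g\big|+C\mathcal N_{t_0}(g),&\beta<\infty,\\[1mm]
C\int|g(t_0+s)|(1+|s|)^{-1}ds,&\beta=\infty.
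\end{cases} \tag{4.3}
\end{equation}
Here $C$ depends only on $\beta$ and $\ell$. Moreover, for every $S\ge2$,
\begin{equation}
\|\Cb_\infty g\|_{\rm ul}\le C\big(\|g\|_{\rm ul}\log S+S^{-1}\|g\|_1\big). \tag{4.4}
\end{equation}

\begin{proof}
Take $t_0=0$ and $I^+=[-1,\ell+1]$. The Cauchy transform is bounded on $L^2$, so the part of $g$ on $I^+$ contributes at most $C\|g\|_{L^2(I^+)}$. Set
\[
f_0=\frac1{2\pi i}\int_{s\notin I^+}R_\beta(s)g(s)\,ds .
\]
For $t\in I$ and $s\notin I^+$ one has $|R_\beta(s-t)-R_\beta(s)|\le C(1+s^2)^{-1}$. The Cauchy--Schwarz inequality now gives (4.2). The first bound in (4.3) holds because $R_\beta(s)-(2\pi/\beta)1_{s>0}$ decays exponentially. The second is immediate. Splitting its integral at $|s|=S$ gives (4.4).
\end{proof}

\section{Asymptotic decoupling and averaging}

Fix finitely many systems and a time $T>0$. Assume (H1) and (H2), and let $0<\lambda\le\frac12$. A \emph{word} is a product of a bounded number of factors, each a propagator, an operator $B_j(t)$, or a fixed matrix. Constants may depend on these data, but not on $\lambda$ or on the times in a word. The results of Section 4 will be applied to matrix-valued functions entry by entry.

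\head{LEMMA 5.1.} For words $Y,Y'$ and any $A\in\M$,
\begin{equation}
\|\E[YAY']\|\le C\|A\|_* . \tag{5.1}
\end{equation}

\begin{proof}
Only setting (b) needs proof. Autonomy gives
\[
e^{isH_S}\tau_s(U(t,t'))e^{-isH_S}=U(t+s,t)\,U(t,t')\,U(t',t'+s).
\]
The two outer factors on the right solve linear ODEs in $s$. Their coefficients are analytic for $|\operatorname{Im}s|<b$, and bounded on closed substrips uniformly in $t,t',\lambda$. Hence $\tau_s(U(t,t'))$ continues analytically, with a uniform bound at $s=-i\beta/2$. The same then holds for $\tau_s(y)$, where $y$ is any matrix entry of a word.

The modular operator of $\Omega$ is $e^{-\beta L}$ [14]. With $J$ the modular conjugation, it follows that $y\Omega=J\tau_{-i\beta/2}(y)^\dag J\Omega$. The operator on the right commutes with $\M$. Thus $\|Ay\Omega\|\le\|\tau_{-i\beta/2}(y)\|\,\|A\Omega\|$, which proves (5.1).
\end{proof}

The two settings need not be distinguished again until Section 7. For $A\in\M$, differentiation of $U(t,r)AU(r,t')$ in $r$ gives
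\begin{equation}
[U(t,t'),A]=-i\lambda\int_{t'}^tU(t,r)[V(r),A]U(r,t')\,dr. \tag{5.2}
\end{equation}
Let $W$ be a product of a bounded number of propagators and matrices, with all times in $[0,a]$. Put $h_1(u)=\int_u^\infty h$. By (5.1) and (5.2), for any words $Y,Y'$,
\begin{equation}
\big\|\E\big[Y\,[W,B_j(s)]\,Y'\big]\big\|\le C\lambda\int_0^ah(s-r)\,dr\le C\lambda\,h_1(s-a). \tag{5.3}
\end{equation}
Since $h_1$ is bounded, moving a noise through a propagator always costs $O(\lambda)$.

The next lemma is the main estimate. Put $\ell_0=1$, and $\ell_\nu=2\pi/|\nu|$ for $\nu\ne0$.

\head{LEMMA 5.2.} Let $W$ be as in (5.3), and let $t_0\ge a+M$ with $M\ge1$. If $\nu=0$, suppose that $j$ is static and (H3) holds. If $\nu=0$ and $\beta_j=\infty$, suppose also that $a\le T/\lambda^2$. Then
\begin{equation}
\Big\|\int_{t_0}^{t_0+\ell_\nu}e^{i\nu t}\,\E[WB_j(t)]\,dt\Big\|\le\lambda\{\varepsilon(M)+\varepsilon'(\lambda)\}. \tag{5.4}
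\end{equation}
Here $\varepsilon(M)\to0$ as $M\to\infty$, and $\varepsilon'(\lambda)\to0$ as $\lambda\to0$. Neither function depends on $a$, $t_0$ or the times in $W$.

\begin{proof}
Let $g(s)=\E[[W,B_j(s)]]$. By (5.3) it is bounded and integrable, so Lemma 4.1 gives $\E[WB_j(t)]=(\Cb_{\beta_j}g)(t)$. Also
\begin{equation}
\mathcal N_{t_0}(g)^2\le C\lambda^2\int\frac{h_1(s+M)^2}{1+s^2}\,ds, \tag{5.5}
\end{equation}
and the integral tends to $0$ as $M\to\infty$, by dominated convergence.

\emph{Part (i): $\nu\ne0$.} The constant $f_0$ of Lemma 4.2 integrates to zero against $e^{i\nu t}$. Thus (4.2) and (5.5) prove the claim.

\emph{Part (ii): $\nu=0$, $\beta_j<\infty$.} Apply (5.1) and (5.2) to $[W,\int_{t_0}^SB_j(s)ds]$, and let $S\to\infty$. This gives
\[
\Big\|\int_{t_0}^\infty g\Big\|\le C\lambda\int_0^ak_j(t_0-r)\,dr\le C\lambda\int_M^\infty k_j .
\]
The claim follows from (4.2), (4.3), (5.5) and (H3).

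\emph{Part (iii): $\nu=0$, $\beta_j=\infty$.} By (5.2), $g(s)$ is a finite sum of terms
\begin{equation}
\lambda\int_0^a\phi(r)\,\E\big[Y(r)\,\tau_s(D_{s-r})\,Y'(r)\big]\,dr,\qquad D_u=[B_l(-u),B_j]. \tag{5.6}
\end{equation}
Here $|\phi|\le1$, and $B_l$ lies in the reservoir of $B_j$. The factors $Y(r),Y'(r)$ are products of matrices and propagators with times in $[0,a]$. They are Lipschitz in $r$ with constant $C\lambda$. Split $D_u=\omega(D_u)+D_u^\circ$, and accordingly $g=g_0+g_1$.

By Fubini's theorem and Lemma 4.1 with $Z=B_l(r)$, the function $(\Cb_\infty g_0)(t)$ is the sum of the terms
\[
\lambda\int_0^a\phi(r)\,\omega(B_l(r)B_j(t))\,\E[Y(r)Y'(r)]\,dr .
\]
For $t\ge t_0$, each is bounded by $C\lambda\int_M^\infty|c_{jl}|$.

To estimate $g_1$, first fix $r_0\in[0,a]$ and put $Z=Y(r_0)Y'(r_0)$. By (5.3), the function $s\mapsto\E[[Z,\tau_s(D_u)]]$ has supremum at most $C\lambda$ and $L^1$ norm at most $C\lambda a\le C/\lambda$, uniformly in $u$. Lemma 4.1 and (4.4), with $S=\lambda^{-3}$, give
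\begin{equation}
\big\|s\mapsto\E[Z\tau_s(D_u^\circ)]\big\|_{\rm ul}\le C\lambda|\log\lambda| . \tag{5.7}
\end{equation}

Now use $u=s-r$ as the integration variable in (5.6). Fix $u$, and let $s$ range over a unit interval. At a cost $O(\lambda)$ we may freeze the argument of $Y,Y'$ and move $\tau_s(D^\circ_u)$ to the right end. The integrand for $g_1$ therefore has $L^2$ norm in $s$ at most $C\lambda|\log\lambda|$, by (5.7). By (5.1), this norm is also at most $Ch(u)$. Minkowski's inequality gives
\begin{align*}
\|g_1\|_{\rm ul}&\le C\lambda\int\min\{h(u),\lambda|\log\lambda|\}\,du\\
&\le C\lambda\big\{\lambda^{1/2}|\log\lambda|+h_1(\lambda^{-1/2})\big\}=o(\lambda/|\log\lambda|),
\end{align*}
where (H3) is used in the last step. Since $\|g_1\|_1\le C/\lambda$, a second use of (4.4) with $S=\lambda^{-3}$ yields $\|\Cb_\infty g_1\|_{\rm ul}=o(\lambda)$.
\end{proof}

Products of two noises are handled by a law of large numbers.

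\head{LEMMA 5.3.} Let $A$ be $B_jB_l(-u)$ or $B_l(-u)B_j$, and put $A^\circ=A-\omega(A)$. Let $W(t)$ be contractions in $\mathcal B(\mathfrak h)\otimes\M$, Lipschitz in $t$ with constant $C\lambda$. For every interval $\mathcal J$ of length at most $T/\lambda^2$ and every measurable $\phi$ with $|\phi|\le1$,
\begin{equation}
\lambda^2\Big\|\int_{\mathcal J}\phi(t)\,\E[W(t)\tau_t(A^\circ)]\,dt\Big\|\le\delta_u(\lambda). \tag{5.8}
\end{equation}
The bound is independent of $W$, $\phi$ and $\mathcal J$. It is bounded and measurable in $u$, uniformly in $\lambda$, and tends to $0$ with $\lambda$ for each $u$.

\begin{proof}
Let $f(t)=\omega(A^{\circ\dag}\tau_t(A^\circ))$. If $B_j,B_l$ lie in different reservoirs, then $f(t)=c_{jj}(-t)c_{ll}(-t)$ is integrable. Otherwise, $\omega([A^\dag,\tau_t(A)])$ is integrable by (5.1) and (H2). Lemmas 4.1 and 4.2 then show that $\|f\|_{L^2[t_0,t_0+1]}\to0$ as $t_0\to\infty$. In both cases
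\[
\eta_u(N)^2:=\frac2N\int_0^N|f(t)|\,dt\longrightarrow0\qquad(N\to\infty).
\]
On an interval $I$ of length at most $N$, expansion of the square gives
\[
\Big\|\int_I\phi(t)\tau_t(A^\circ)\Omega\,dt\Big\|\le N\eta_u(N).
\]
Divide $\mathcal J$ into at most $1+T/(\lambda^2N)$ such intervals, with $N=\lambda^{-1/2}$, and freeze $W$ on each. This proves (5.8) with $\delta_u(\lambda)=C\{\eta_u(\lambda^{-1/2})+\lambda^{1/2}\}$.
\end{proof}

\section{Asymptotic quantum stochastic limits}

\head{THEOREM 6.1.} Let $n$ systems be coupled to a finite product of thermal reservoirs, in setting (a) or (b). Assume (H1)--(H3); it is enough that $h(t)=O(|t|^{-\alpha})$ for some $\alpha>2$. Let $U^p_t$ be the solutions of (3.1). Then, for every choice of the $\sharp_p$,
\begin{equation}
\lim_{\lambda\to0^+}\E\big[U^1_{t_1}(\lambda)^{\sharp_1}\cdots U^n_{t_n}(\lambda)^{\sharp_n}\big]
=\E_0\big[(U^1_{t_1})^{\sharp_1}\cdots(U^n_{t_n})^{\sharp_n}\big], \tag{6.1}
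\end{equation}
uniformly for $t_1,\dots,t_n\in[0,T]$.

In particular, for one system put $X_t(\lambda)=U_t(\lambda)^\dag XU_t(\lambda)$ and $X_t=U_t^\dag XU_t$. For any system operators $X^1,\dots,X^m$ and times in any order,
\begin{equation}
\lim_{\lambda\to0^+}\E\big[X^1_{t_1}(\lambda)\cdots X^m_{t_m}(\lambda)\big]=\E_0\big[X^1_{t_1}\cdots X^m_{t_m}\big]. \tag{6.2}
\end{equation}

\begin{proof}
Work in unscaled time. Put $T_p=t_p/\lambda^2$ and
\[
W(t)=U^1(t\wedge T_1,0)^{\sharp_1}\cdots U^n(t\wedge T_n,0)^{\sharp_n},\qquad w_\lambda(t)=\E[W(t)].
\]
Let $\mathcal J=[s_1,s_2]\subset[0,T/\lambda^2]$ contain no $T_p$ in its interior, and let $P=\{p:T_p\ge s_2\}$. We shall prove that, uniformly in $\mathcal J$ and the $T_p$,
\begin{equation}
w_\lambda(s_2)-w_\lambda(s_1)=\lambda^2\int_{\mathcal J}\mathcal G_Pw_\lambda(t)\,dt+o(1). \tag{6.3}
\end{equation}

\emph{Part (i): expansion to second order.} Let $W^p(s;A)$ be $W(s)$ with $A\in\M$ inserted next to the $p$th factor. The insertion is on the left of that factor if it carries no adjoint, and on its right otherwise. Define $W^{pq}(s;A,A')$ by also inserting $A'$ at the $q$th factor. When $p=q$, the operator $A'$ is placed nearer to the factor. By (2.1),
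\begin{equation}
\dot w_\lambda(t)=\lambda\sum_{p\in P}\sum_{j,\nu}e^{i\nu t}\,\mathsf F^p_{j\nu}\E[W^p(t;B_j(t))]
+\lambda^2\sum_{p\in P}\mathsf G^pw_\lambda(t). \tag{6.4}
\end{equation}
Fix $p,j,\nu$ with $F^p_{j\nu}\ne0$, fix $M\ge1$, and consider
\[
\mathcal I=\lambda\int_{\mathcal J}e^{i\nu t}\,\E[W^p(t;B_j(t))]\,dt .
\]
Remove from $\mathcal J$ an initial segment of length $M$, or all of $\mathcal J$ if it is shorter. Tile the rest by intervals $[t_0,t_0+\ell_\nu]$, discarding a final incomplete tile. The removed parts contribute $O_M(\lambda)$. For $t$ in a tile put $a=a(t)=t_0-M\ge s_1$. Differentiation in the first argument gives
\begin{align}
W^p(t;B_j(t))={}&W^p(a;B_j(t))+O_M(\lambda^2)\notag\\
&+\lambda\sum_{q\in P}\sum_{l,\mu}\mathsf F^q_{l\mu}\int_a^te^{i\mu s}\,W^{pq}(s;B_j(t),B_l(s))\,ds. \tag{6.5}
\end{align}

\emph{Part (ii): the first order term.} By (5.3), $\E[W^p(a;B_j(t))]$ differs from $\E[W(a)B_j(t)]$ by at most $C\lambda h_1(M)$. Lemma 5.2 applies on each tile, and there are $O(\lambda^{-2})$ tiles. The first term of (6.5) therefore contributes to $\mathcal I$ at most
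\[
C\{h_1(M)+\varepsilon(M)+\varepsilon'(\lambda)\},
\]
with $C$ independent of $M$.

\emph{Part (iii): the second order term.} Move both noises in $W^{pq}$ to the right end, keeping their order, and replace $W(s)$ by $W(t)$. By (5.3) and the Lipschitz bound on $W$,
\[
\E[W^{pq}(s;B_j(t),B_l(s))]=\E\big[W(t)\,\tau_t(A^{pq}_{jl}(t-s))\big]+O_M(\lambda).
\]
Up to $O_M(\lambda)$, the remaining contribution to $\mathcal I$ is therefore
\begin{equation}
\lambda^2\sum_{q,l,\mu}\mathsf F^q_{l\mu}\int dt\int_0^{t-a(t)}du\;
e^{i(\nu+\mu)t-i\mu u}\,\E\big[W(t)\,\tau_t(A^{pq}_{jl}(u))\big], \tag{6.6}
\end{equation}
where $t$ runs over the tiles and $M\le t-a(t)\le M+\ell_\nu$.

Exchange the integrals and apply Lemma 5.3 for each $u$, including the constraint $u\le t-a(t)$ in $\phi$. By dominated convergence, the expectation in (6.6) may be replaced by $\omega(A^{pq}_{jl}(u))w_\lambda(t)$. For fixed $M$ the error tends to $0$ with $\lambda$. Extending the $u$ integral to infinity costs at most $C\sum_l\int_M^\infty|c_{jl}|$. Restoring the removed parts of $\mathcal J$ costs $O_M(\lambda^2)$.

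Since $\dot w_\lambda=O(\lambda)$, integration by parts gives
\[
\lambda^2\int_{\mathcal J}e^{i(\nu+\mu)t}w_\lambda(t)\,dt=O(\lambda)\qquad\text{if }\nu+\mu\ne0 .
\]
The terms with $\mu=-\nu$, inserted in (6.4), are exactly those of (3.3). Letting $\lambda\to0$ and then $M\to\infty$ proves (6.3).

\emph{Part (iv): conclusion.} By (6.3) and Gronwall's inequality,
\begin{equation}
w_\lambda(s_2)=e^{\lambda^2(s_2-s_1)\mathcal G_P}w_\lambda(s_1)+o(1). \tag{6.7}
\end{equation}
Apply this between consecutive points of $\{0,T_1,\dots,T_n\}$ and compare with Lemma 3.1. This gives (6.1).

The matrix entries of (6.1) are all the joint moments of entries of the propagators and their adjoints. Each entry of (6.2) is a finite linear combination of such moments, for $2m$ copies of one system.
\end{proof}

\head{THEOREM 6.2.} Under the hypotheses of Theorem 6.1, the reduced dynamics $\Lambda^\lambda_t(X)=\E[X_t(\lambda)]$ converges to $e^{t\mathcal L}$, uniformly on bounded time intervals. Suppose in addition that $\beta_j<\infty$ for all static $j$, and that $e^{t\mathcal L}X\to\operatorname{tr}(\rho X)1$ as $t\to\infty$ for some state $\rho$ and all $X$. Then
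\begin{equation}
\lim_{\lambda\to0^+}\ \sup_{t\ge0}\|\Lambda^\lambda_t-e^{t\mathcal L}\|=0. \tag{6.8}
\end{equation}

\begin{proof}
The first claim is (6.2) with $m=1$.

The position of $\mathcal J$, as opposed to its length, was used only in Part (iii) of Lemma 5.2. That case is now excluded. So (6.7) holds uniformly over intervals in $[0,\infty)$ of length at most $T/\lambda^2$, with no bound on the $T_p$.

Take two copies of the system, with an adjoint on the first, and let $\pi_X(Y\otimes Y')=YXY'$. From (3.2) and (3.3), $\pi_X\circ\mathcal G_{\{1,2\}}=\pi_{\mathcal LX}$. Hence
\[
\Lambda^\lambda_{s+T}=\Lambda^\lambda_s\circ e^{T\mathcal L}+o(1)\qquad\text{uniformly in }s\ge0 .
\]
Put $\Pi X=\operatorname{tr}(\rho X)1$. Both $\Lambda^\lambda_s$ and $e^{s\mathcal L}$ are unital contractions, so they agree on the range of $\Pi$. It follows that
\[
\limsup_{\lambda\to0^+}\ \sup_{t\ge T}\|\Lambda^\lambda_t-e^{t\mathcal L}\|\le2\|e^{T\mathcal L}-\Pi\| .
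\]
Combine this with the first claim and let $T\to\infty$.
\end{proof}

\head{Remarks}

i) For a one-dimensional system, the solution of (3.1) is a Weyl operator times a phase. In setting (a), such systems may be placed at both ends of (6.1). The vectors which they create from $\Omega$ take the place of the collective exponential vectors of [4,6].

ii) For a linearly coupled thermal Bose field, (6.8) is proved with a rate in [9]. Theorem 6.2 gives no rate, but allows interacting reservoirs at several temperatures.

iii) The $B_j$ are bounded throughout. Unbounded field couplings, and the scattering terms of [6,7], are not treated. Decay of commutators has to be checked in each model, and we make no claim about it for general interacting lattice systems.

\section{Gaussian fluctuations and the critical exponent}

In this section we work in setting (a), with a one-dimensional system and $G=0$. Then $V(t)\in\M$, and $K$ is a number. Put $X(t)=\lambda\int_0^tV(s)ds$. We first show that time ordering contributes only a phase.

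\head{LEMMA 7.1.} Under (H1) and (H2) alone, for every $t\ge0$,
\begin{equation}
\omega(U_t(\lambda))-e^{-it\operatorname{Im}K}\,\omega\big(e^{-iX(t/\lambda^2)}\big)\longrightarrow0
\qquad(\lambda\to0). \tag{7.1}
\end{equation}

\begin{proof}
Let $Z(t)=e^{iX(t)}U(t,0)$. Duhamel's formula for the derivative of an exponential gives
\[
\dot Z(t)=-\lambda^2\int_0^1dy\,(1-y)\int_0^tdu\;e^{i(1-y)X(t)}\,[V(t),V(t-u)]\,e^{iyX(t)}U(t,0).
\]
By (H2) and (5.2), each $B_j(s)$ commutes with $e^{iyX(t)}U(t,0)$ up to $O(\lambda)$ in norm. Moving the commutator to the right end therefore costs $C\min\{\lambda,h(u)\}$. The integral of this bound tends to $0$, so
\[
\frac d{dt}\omega(Z(t))=-\frac{\lambda^2}2\int_0^t\omega\big(Z(t)[V(t),V(t-u)]\big)\,du+o(\lambda^2).
\]
Integrate in $t$. By Lemma 5.3 the commutator may be replaced by its expectation, the errors being dominated by $Ch(u)$. Extend the $u$ integral and remove the oscillating terms as after (6.6). Thus $z_\lambda(t)=\omega(Z(t/\lambda^2))$ obeys
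\[
z_\lambda(t)=1-\tfrac12(K-\bar K)\int_0^tz_\lambda(s)\,ds+o(1),
\]
locally uniformly in $t$. Hence $z_\lambda(t)\to e^{-it\operatorname{Im}K}$. Since $Z$ is unitary and the limit has modulus one, $Z(t/\lambda^2)\Omega\to e^{-it\operatorname{Im}K}\Omega$ in norm. This implies (7.1).
\end{proof}

\head{THEOREM 7.2.} Let $B$ be a centred self-adjoint element of a thermal reservoir. Suppose that (H1)--(H3) hold in setting (a), with $B$ regarded as static. Then the distribution in the state $\omega$ of
\[
X_S=S^{-1/2}\int_0^SB(s)\,ds
\]
converges, as $S\to\infty$, to the centred Gaussian law of variance $\gamma=\int_{\mathbb R}\omega(B(s)B)\,ds$.

\begin{proof}
Take $V(t)=xB(t)$ with $x$ real, and $\lambda=S^{-1/2}$. Theorem 6.1 gives $\omega(U_1(\lambda))\to e^{-K}$. By Lemma 7.1, $\omega(e^{-ixX_S})\to e^{-\operatorname{Re}K}=e^{-\gamma x^2/2}$.
\end{proof}

In the abstract central limit theorem of Jak\v si\'c, Pautrat and Pillet [19], this Gaussian limit is a separate hypothesis, added to ergodicity, (H1) and (H2). Theorem 7.2 derives it in equilibrium from (H3). The next result shows that some such condition is needed.

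\head{THEOREM 7.3.} For every $0<\beta<\infty$ there is a thermal reservoir with a bounded, centred, self-adjoint observable $B$ such that:
\begin{itemize}
\item[(i)] $\omega(B(t)B)$ is a Schwartz function with integral $2\pi$;
\item[(ii)] $\|[B(t),B]\|\le C(1+|t|)^{-2}$;
\item[(iii)] for a two-level system with $H_S=G=0$ and coupling $\operatorname{diag}(1,0)\otimes B$, the maps $\Lambda^\lambda_t$ do not converge, as $\lambda\to0$, to any continuous semigroup.
\end{itemize}

\begin{proof}
Take the free Bose gas with one-particle space $\bigoplus_{n\ge0}L^2(\mathbb R^+,dx)$ and one-particle energy $x$, in its Araki--Woods representation [21]. The operator $L$ is absolutely continuous on $\Omega^\perp$, so this is a thermal reservoir.

Let $p_n$ be the centred Gaussian density of variance $4^{-n}$. In the $n$th summand choose $f_n$ with $|f_n(x)|^2=2\sinh(\beta x/2)p_n(x)$, and put $\varphi_n=a(f_n)+a^\dag(f_n)$. Fields with different $n$ commute at all times and are independent. Moreover
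\[
r_n(t):=\omega(\varphi_n(t)\varphi_n)=\int_{\mathbb R}e^{-itx}e^{\beta x/2}p_n(x)\,dx
=\exp\big\{-\tfrac12\,4^{-n}(t+i\beta/2)^2\big\}.
\]
The Weyl relations give
\begin{equation}
\|[\sin\varphi_n(t),\sin\varphi_n]\|\le2|\operatorname{Im}r_n(t)|\le C2^{-n}(1+2^{-n}|t|)^{-3}, \tag{7.2}
\end{equation}
and
\begin{align*}
\omega(\sin\varphi_n(t)\sin\varphi_n)&=e^{-r_n(0)}\sinh r_n(t)\\
&=e^{-r_n(0)}\int e^{-itx}e^{\beta x/2}\,2^nq(2^nx)\,dx .
\end{align*}
Here $q=\sum_{m\text{ odd}}p_0^{*m}/m!$ is smooth, even and strictly positive.

Choose a smooth, real, even function $\theta$, supported in $\frac12\le|x|\le2$, with $\sum_{n\in\mathbb Z}\theta(2^nx)^2=1$ for $x\ne0$. Let $\chi$ be the real even Schwartz function with $\hat\chi=\theta/\sqrt q$. Define
\[
A_n=e^{r_n(0)/2}\int\chi(s)\sin\varphi_n(2^ns)\,ds,\qquad B=\sum_{n\ge0}2^{-n/2}A_n .
\]
The $A_n$ are centred and uniformly bounded, so the series converges in norm.

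The spectral density of $B$ is $e^{\beta x/2}\sum_{n\ge0}\theta(2^nx)^2$. It equals $e^{\beta x/2}$ for $0<|x|<1$, and extends to a smooth function of compact support. This proves (i).

Convolution with $\chi$ at scale $2^n$ preserves the bound (7.2). Hence
\[
\|[B(t),B]\|\le C\sum_{n\ge0}4^{-n}(1+2^{-n}|t|)^{-3}\le C(1+|t|)^{-2},
\]
which is (ii).

Since $\hat\chi$ vanishes near $0$, the function $\chi$ has an integrable primitive. Therefore $\|\int_0^SA_n(s)ds\|\le C\min\{S,2^n\}$. Summing over $n$ gives
\begin{equation}
\sup_{S\ge1}\|X_S\|<\infty,\qquad X_S=S^{-1/2}\int_0^SB(s)\,ds. \tag{7.3}
\end{equation}
By (i), $\omega(X_S^2)\to2\pi$.

Let $u_t(\lambda)$ be the rescaled propagator of the one-dimensional system $V(t)=B(t)$. For the two-level system in (iii), $\Lambda^\lambda_t$ multiplies the matrix unit $|2\rangle\langle1|$ by $\omega(u_t(\lambda))$. Convergence to a continuous semigroup would thus give $\omega(u_t(\lambda))\to e^{-zt}$ for all $t\ge0$ and some $z\in\mathbb C$. Lemma 7.1 applies by (i) and (ii). With $t=x^2$ and $S=t/\lambda^2$, it would give
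\[
\omega(e^{-ixX_S})\longrightarrow e^{-z'x^2}\qquad(S\to\infty,\ x>0),
\]
where $z'=z-i\operatorname{Im}K$.

By (7.3), the laws of $X_S$ have a subsequential limit with bounded support and variance $2\pi$. Its characteristic function is entire, so it would equal $e^{-z'x^2}$ for all $x$. The variance forces $z'=\pi$. The limit would then be a nondegenerate Gaussian law of bounded support, which is impossible.
\end{proof}

Thus the condition $\alpha>2$ in (1.1) cannot be weakened to $\alpha\ge2$, even when the two-point function is assumed to decay faster than every power.

\section*{References}

\noindent[1] R. Z. Khasminskii: Theory Probab. Appl. 11 (1966), 390--406.

\noindent[2] E. B. Davies: Markovian master equations, Commun. Math. Phys. 39 (1974), 91--110.

\noindent[3] R. D\"umcke: J. Math. Phys. 24 (1983), 311--315.

\noindent[4] L. Accardi, A. Frigerio and Y. G. Lu: Commun. Math. Phys. 131 (1990), 537--570.

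\noindent[5] R. L. Hudson and K. R. Parthasarathy: Commun. Math. Phys. 93 (1984), 301--323.

\noindent[6] J. Gough: Asymptotic stochastic transformations for nonlinear quantum dynamical systems, Rep. Math. Phys. 44 (1999), 313--338.

\noindent[7] J. Gough: Quantum flows as Markovian limit of emission, absorption and scattering interactions, Commun. Math. Phys. 254 (2005), 489--512.

\noindent[8] J. Derezi\'nski and W. De Roeck: Extended weak coupling limit for Pauli--Fierz operators, Commun. Math. Phys. 279 (2008), 1--30.

\noindent[9] M. Merkli: Dynamics of open quantum systems II, Markovian approximation, arXiv:2105.00023.

\noindent[10] F. Nathan and M. S. Rudner: Universal Lindblad equation for open quantum systems, arXiv:2004.01469.

\noindent[11] J. Agerskov and F. Nathan: Markovian quantum master equations are exponentially accurate in the weak coupling regime, arXiv:2603.04504.

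\noindent[12] P. Facchi, M. Ligab\`o and K. Yuasa: On the derivation of the GKLS equation for weakly coupled systems, arXiv:1709.06472.

\noindent[13] T. J. Reese: The quantum stochastic limit for non-Markovian driving processes, arXiv:2611.06202.

\noindent[14] O. Bratteli and D. W. Robinson: Operator Algebras and Quantum Statistical Mechanics, Vols. 1 and 2, 2nd ed., Springer, 1987 and 1997.

\noindent[15] R. Kubo: The fluctuation-dissipation theorem, Rep. Prog. Phys. 29 (1966), 255--284.

\noindent[16] R. Haag, D. Kastler and E. B. Trych-Pohlmeyer: Stability and equilibrium states, Commun. Math. Phys. 38 (1974), 173--193.

\noindent[17] M. Queff\'elec: Substitution Dynamical Systems: Spectral Analysis, Lecture Notes in Mathematics 1294, Springer, 1987.

\noindent[18] P. Camassa, R. Longo, Y. Tanimoto and M. Weiner: Thermal states in conformal QFT. I, arXiv:1101.2865.

\noindent[19] V. Jak\v si\'c, Y. Pautrat and C.-A. Pillet: Central limit theorem for locally interacting Fermi gas, Commun. Math. Phys. 285 (2009), 175--217.

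\noindent[20] S. Attal: An algebra of non-commutative bounded semimartingales: square and angle quantum brackets, J. Funct. Anal. 124 (1994), 292--332.

\noindent[21] H. Araki and E. J. Woods: J. Math. Phys. 4 (1963), 637--662.

\end{document}
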